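\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{main}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\hb}{\bar h}

\begin{document}

\title[Mantaci--Reutenauer algebras]{Loewy length and Cartan matrix of\\ Mantaci--Reutenauer algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Bonnaf\'e's theorem on the representations of Mantaci--Reutenauer
algebras from a single product formula. The method also shows that restriction
is surjective over $\mathbb Z$, and that the Loewy length in characteristic $2$
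is $2n-1$ for $n\ge2$.
\end{abstract}

\maketitle

Let $W_n$ be the group of signed permutations of $\{1,\dots,n\}$ and let $K$ be
a field of characteristic $p\ge0$. The Mantaci--Reutenauer algebra \cite{MR} is
a subalgebra $A_n$ of $KW_n$ of dimension $2\cdot3^{n-1}$. Bonnaf\'e and Hohlweg
\cite{BH} described it in terms of reflection subgroups, and Bonnaf\'e \cite{B},
who denotes it by $K\Sigma'(W_n)$, used their description to study its modules.
We give here a self-contained proof of his main theorem, in a sharper form.

\begin{main}
Let $n\ge1$.
\begin{itemize}
\item[(a)] There is a natural morphism of algebras $A_n\to A_{n-1}$, and it is
surjective for every $p$.
\item[(b)] The Loewy length of $A_n$ is $n$ if $p\ne2$. It is $2n-1$ if $p=2$
and $n\ge2$.
\item[(c)] If $p\nmid|W_n|$, the Cartan matrix of $A_n$ is unitriangular.
\item[(d)] If $p\nmid|W_n|$, the Cartan matrix of $A_n$ is a principal submatrix
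of that of $A_{n+1}$.
\end{itemize}
\end{main}

In \cite{B}, surjectivity is proved for $p=0$, and for $p=2$ the Loewy length is
placed between $n$ and $2n-1$. The sharper statements are conjectured there, and
we have not found them proved elsewhere. The restriction $n\ge2$ in (b) is
necessary, since $A_1=KW_1$ has Loewy length $2$ when $p=2$. In (d), we include
the case $p=n+1$, which does not follow directly from the comparison over
$\mathbb Q$ made in \cite{B}.

Section 1 makes $\bigoplus_nA_n$ a free algebra and proves the product formula.
In Section 2, restriction appears as a derivation of this free algebra, which
gives (a). Section 3 shows that left multiplication is triangular on words in
suitable generators. We deduce (b) in Section 4, and (c) and (d) in Section 5.
Beyond the product formula, we use only basic facts on finite-dimensional
algebras. In particular we need neither the morphism to the character ring, nor
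the Loewy length of that ring, nor a basis of the radical, nor positivity, nor
decomposition matrices, all of which enter the proof in \cite{B}.

Several ingredients come from earlier work. The product formula is the splitting
formula for noncommutative symmetric functions \cite{Gel}, in the coloured form
found in \cite{MR,BaH,NT,NST}; our proof of it is the count of ordered set
partitions used by Hsiao \cite{H}. In type $A$, restriction is studied in
\cite{A,BGR} and, over any field, in \cite{EL}. The filtration by length and the
use of powers of a commutator appear in \cite{A,AvW}. Bonnaf\'e adapts both to
$A_n$, adds a second filtration for $p=2$, and splits the restriction morphism
in characteristic $0$; we keep these ideas and replace their proofs by short
computations with words. Other approaches to projective modules use Lie
idempotents for descent and peak algebras \cite{NST}, or Hsiao's semigroup
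\cite{MS,BBS}. Our generators $y_k^\pm$ are in the spirit of the bases indexed
by characters in \cite{BBS}.

\tableofcontents

\section{Notation and the splitting formula}

In Sections 1 and 2, $K$ may be any commutative ring.

\subsection{The algebra $A_n$}
We write $\sigma\in W_n$ as the sequence $(\sigma(1),\dots,\sigma(n))$. The
product of $KW_n$, given by composition, is denoted by $*$.

A \emph{signed composition} of $n$ is a sequence $C=(c_1,\dots,c_r)$ of non-zero
integers with $\sum|c_i|=n$. Cut $\sigma$ into consecutive segments of lengths
$|c_1|,\dots,|c_r|$. We call $\sigma$ \emph{$C$-increasing} if, for each $i$,
the entries of the $i$-th segment have the sign of $c_i$ and increase in
absolute value. The shortest such $C$ is the \emph{descent composition} of
$\sigma$. By definition \cite{MR}, $A_n$ has as a basis the sums of all $\sigma$
with a given descent composition. This is the algebra studied in \cite{B}; see
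\cite[\S3.1]{BH}.

Let $b_C$ be the sum of the $C$-increasing elements. These are the elements
whose descent composition arises from $C$ by adding up adjacent parts of equal
sign. So, by unitriangularity, the $b_C$ form a basis of $A_n$.

\subsection{The free algebra}
Put $A_0=K$ and $H=\bigoplus_{n\ge0}A_n$. Concatenation of signed compositions
defines a second product $b_Cb_{C'}=b_{C\sqcup C'}$ on $H$, which we write by
juxtaposition. For this product, $H$ is the free algebra on the elements
\[
h_k=b_{(k)},\qquad \hb_k=b_{(-k)}\qquad(k\ge1).
\]
Thus $h_k$ is the identity of $W_k$ and $\hb_k$ is the central element
$-\mathrm{id}$. We set $h_0=\hb_0=1$. Let $F\mapsto\bar F$ be the automorphism
of $H$ exchanging $h_k$ and $\hb_k$. Then
\[
F*h_n=F\quad\text{and}\quad F*\hb_n=\bar F\qquad(F\in A_n).
\]
Let $\Delta:H\to H\otimes H$ be the morphism of algebras given by
\[
\Delta h_k=\sum_{i+j=k}h_i\otimes h_j,\qquad
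\Delta\hb_k=\sum_{i+j=k}\hb_i\otimes\hb_j .
\]
It is coassociative and cocommutative. We denote by $\Delta_{n_1,\dots,n_m}$ the
component in $A_{n_1}\otimes\dots\otimes A_{n_m}$ of the iterated coproduct.

\begin{lem}[Splitting formula]\label{split}
The space $A_n$ is closed under $*$. Let $n=n_1+\dots+n_m$, let $G_j\in A_{n_j}$
and $F\in A_n$, and write
$\Delta_{n_1,\dots,n_m}F=\sum F_1\otimes\dots\otimes F_m$. Then
\[
F*(G_1\cdots G_m)=\sum(F_1*G_1)\cdots(F_m*G_m).
\]
\end{lem}

\begin{proof}
Take $F=b_C$ with $C=(c_1,\dots,c_r)$, and suppose first that each $G_j$ is a
generator, so that $G_1\cdots G_m=b_{C'}$ with $C'=(c'_1,\dots,c'_m)$. Let
$\sigma$ be $C$-increasing and $\tau$ be $C'$-increasing. Let $B_{ij}$ be the
set of the $|\sigma(k)|$ such that the position $k$ lies in the $i$-th segment
of $\sigma$ and one of $\pm k$ is an entry of the $j$-th segment of $\tau$. Then
$\sigma\tau$ is obtained by listing the sets $B_{ij}$ column by column, each in
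increasing order and with the sign of $c_ic'_j$.

The map $(\sigma,\tau)\mapsto(B_{ij})$ is a bijection onto the arrays of
disjoint, possibly empty, subsets of $\{1,\dots,n\}$ whose row unions have sizes
$|c_i|$ and whose column unions have sizes $|c'_j|$. Indeed, the row unions
determine $\sigma$, and the column unions then determine $\tau$. The arrays with
given sizes $n_{ij}=|B_{ij}|$ therefore contribute
$(F_1*G_1)\cdots(F_m*G_m)$ to $b_C*b_{C'}$, where $F_j$ is the product of the
$h_{n_{ij}}$ down column $j$, with a bar on those for which $c_i<0$. The tensors
$F_1\otimes\dots\otimes F_m$ so obtained are exactly the terms of
$\Delta_{n_1,\dots,n_m}b_C$.

This proves the formula when the $G_j$ are generators, and shows that $A_n$ is
closed under $*$. If the $G_j$ are products of generators, expand both sides by
this special case and use coassociativity.
\end{proof}

\section{The restriction morphism}

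Put $u=h_1+\hb_1$, and let $\partial$ be the derivation of the free algebra $H$
such that
\[
\partial h_k=h_{k-1},\qquad\partial\hb_k=\hb_{k-1}\qquad(k\ge1).
\]
Note that $\partial u=2$. For $F\in A_n$ we have
$\Delta_{n-1,1}F=F'\otimes h_1+F''\otimes\hb_1$ with $F'+F''=\partial F$. Since
$h_1*u=\hb_1*u=u$, Lemma \ref{split} and cocommutativity give, for
$G\in A_{n-1}$,
\begin{equation}\label{res}
F*(Gu)=(\partial F*G)\,u,\qquad F*(uG)=u\,(\partial F*G).
\end{equation}

\begin{prop}\label{surj}
For $n\ge1$, the map $\partial:A_n\to A_{n-1}$ is a surjective morphism of
algebras for the product $*$.
\end{prop}

\begin{proof}
Computing $F*G*(h_{n-1}u)$ in two ways by \eqref{res} gives
$\partial(F*G)\,u=(\partial F*\partial G)\,u$ for $F,G\in A_n$. We may cancel
$u$, and $\partial h_n=h_{n-1}$. So $\partial$ is a morphism.

Surjectivity is clear for $n=1$. For $n\ge2$, a basis element of $A_{n-1}$ has
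the form $h_kG$ or $\hb_kG$ with $k\ge1$, and
\[
h_kG=\partial(h_{k+1}G)-h_{k+1}\,\partial G,\qquad
\hb_kG=\partial(\hb_{k+1}G)-\hb_{k+1}\,\partial G.
\]
Descending induction on $k$, starting from $k=n-1$ where $\partial G=0$, shows
that these elements lie in the image.
\end{proof}

\begin{rem}
The morphism $\Res^n_{n-1}$ of \cite[\S5]{B} is characterized by
$F*x=x*\Res^n_{n-1}(F)$, where $x=h_{n-1}u$ and $W_{n-1}\subset W_n$ is the
stabilizer of $n$. Since $x*G=Gu$ for $G\in A_{n-1}$, formula \eqref{res} shows
that $\Res^n_{n-1}=\partial$. This proves (a) and, for $K=\mathbb Z$, answers
Question (5) of \cite{B}.
\end{rem}

\section{A filtration and the simple modules}

\begin{quotation}
\noindent{\bf Notation.} {\it Henceforth $K$ is a field. Modules are left
modules for the product $*$. We put $J=\Rad A_n$, and powers of $J$ are taken
for $*$.}
\end{quotation}

\subsection{Letters and weights}
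We choose new free generators of $H$, called \emph{letters}, and give each a
\emph{weight}.
\begin{itemize}
\item If $p\ne2$, the letters are $y_k^{\pm}=\frac12(h_k\pm\hb_k)$, all of
weight $1$.
\item If $p=2$, the letters are $h_k$, of weight $1$, and $d_k=h_k+\hb_k$, of
weight $2$.
\end{itemize}
The words in these letters form a basis of $H$. The weight of a word is the sum
of the weights of its letters. Let $V^i$ be the span of the words of degree $n$
and weight at least $i$. Then $V^1=A_n$, and
\begin{equation}\label{end}
V^{n+1}=0\ \text{ if }p\ne2,\qquad V^{2n+1}=0\ \text{ if }p=2.
\end{equation}

Let $x$ be a letter of degree $k$ and let $F\in A_k$. Let $\varphi_x(F)$ be the
coefficient in $F$ of the one-letter word $x$ if $p\ne2$, and that of $h_k$ if
$p=2$. We claim that
\begin{equation}\label{letter}
F*x=\varphi_x(F)\,x+\text{words of greater weight than }x.
\end{equation}
If $p\ne2$, then $F*y_k^\pm=\frac12(F\pm\bar F)$, and the bar multiplies each
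word by the product of the signs of its letters; this gives \eqref{letter}. If
$p=2$, the case $x=h_k$ is clear. For $x=d_k$ we have $F*d_k=F+\bar F$. This is
$d_k$ when $F=h_k$. Any other word $F$ has weight at least $2$, and $F+\bar F$
involves only words of greater weight than $F$, because $\hb_j=h_j+d_j$ and
$\bar d_j=d_j$. This proves the claim.

For a word $w=x_1\cdots x_r$ of degree $n$, whose letters have degrees
$n_1,\dots,n_r$, put
\[
\pi_w=(\varphi_{x_1}\otimes\dots\otimes\varphi_{x_r})\circ\Delta_{n_1,\dots,n_r}:
A_n\longrightarrow K.
\]

\begin{prop}\label{filt}
Each $V^i$ is a left ideal, and $V^i/V^{i+1}$ is the direct sum, over the words
$w$ of weight $i$, of one-dimensional modules $D_w$ on which $A_n$ acts by
$\pi_w$. Consequently:
\begin{itemize}
\item[(1)] $J*V^i\subset V^{i+1}$, and so $J^i\subset V^{i+1}$;
\item[(2)] every simple module is some $D_w$, and so $J=\bigcap_w\Ker\pi_w$
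contains all the nilpotent elements of $A_n$.
\end{itemize}
\end{prop}

\begin{proof}
If $w$ has weight $i$, Lemma \ref{split} and \eqref{letter} give
$F*w\in\pi_w(F)\,w+V^{i+1}$. The radical annihilates the semisimple modules
$V^i/V^{i+1}$, and every simple module is a composition factor of $A_n$.
\end{proof}

\subsection{Separating the simple modules}
Let $p\ne2$, so that the weight of a word $w$ is its length $\ell(w)$.

\begin{lem}\label{count}
Let $w,w'$ be words of the same degree with $\ell(w')\ge\ell(w)$. Then
$\pi_w(w')=0$ unless $w'$ is a rearrangement of $w$. In that case, $\pi_w(w')$
is the product of the factorials of the multiplicities of the letters of $w$.
\end{lem}

\begin{proof}
The linear form $\varphi_{x_1}\otimes\dots\otimes\varphi_{x_r}$ extracts the
coefficient of $x_1\otimes\dots\otimes x_r$, a tensor with $r$ letters in all.
For each letter $x$, the coproduct $\Delta x$ is $x\otimes1+1\otimes x$ plus
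tensors with two letters. As $\ell(w')\ge r$, we are therefore counting the ways
of placing the letters of $w'$ intact, one in each factor, so as to spell $w$.
\end{proof}

\begin{coro}\label{simple}
If $p\nmid|W_n|$, then $D_w\simeq D_{w'}$ if and only if $w'$ is a rearrangement
of $w$.
\end{coro}

\begin{proof}
By cocommutativity, $\pi_w$ does not depend on the order of the letters. If $w'$
is not a rearrangement of $w$ and, say, $\ell(w')\ge\ell(w)$, then
$\pi_w(w')=0\ne\pi_{w'}(w')$.
\end{proof}

\section{The Loewy length}

The algebra $A_1=KW_1$ is semisimple if $p\ne2$. In this section we assume that
$n\ge2$.

\subsection{The two bounds}
For $G\in H$, put $\ad G=Gu-uG$. As $\partial u$ is a scalar, $\ad$ commutes
with $\partial$. Let $a=\ad h_{n-1}\in A_n$. By \eqref{res},
\begin{equation}\label{ad}
F*a=\ad(\partial F)\qquad(F\in A_n).
\end{equation}

\begin{theo}\label{bounds}
We have $J^{n-1}\ne0$. Moreover, $J^n=0$ if $p\ne2$, and $J^{2n-1}=0$ if $p=2$.
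\end{theo}

\begin{proof}
By \eqref{ad} and induction, the $k$-th power of $a$ for $*$ is $\ad^kh_{n-k}$
for $1\le k\le n$. For $k=n$ this is $\ad^n1=0$, so $a\in J$. For $k=n-1$ it is
$\ad^{n-1}h_1$. This is non-zero, since $h_1$ and $u$ generate a free algebra
and $h_1u^{n-1}$ has coefficient $1$. Hence $J^{n-1}\ne0$.

If $p\ne2$, then $J^n\subset V^{n+1}=0$.

Let $p=2$. Then $d_1=u$, so $V^{2n}=Ku^n$, and $V^{2n-1}$ is spanned by $u^n$
and the words $u^ih_1u^j$ with $i+j=n-1$. The element $d_n$ is central and
$d_n*d_n=0$, so $d_n\in J$. If $F\in J$, then $\partial^{n-1}F$ is a nilpotent
element of $KW_1$, hence equals $\gamma u$ for some $\gamma\in K$. By
\eqref{res},
\[
F*(u^ih_1u^j)=\gamma u^n=\gamma\,d_n*(u^ih_1u^j),
\]
while both $F$ and $d_n$ annihilate $u^n$. Thus \emph{each element of $J$ acts
on $V^{2n-1}$ as a scalar multiple of $d_n$}. Applying this twice inside
$J^{2n-2}\subset V^{2n-1}$, we get
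\[
J^{2n-1}\subset d_n*J^{2n-2}=J*(d_n*J^{2n-3})\subset d_n*d_n*J^{2n-3}=0.
\qedhere
\]
\end{proof}

This proves (b) as it is stated in \cite{B}. The next subsection is needed only
for the sharper form.

\subsection{The exact value in characteristic $2$}

\begin{prop}
If $p=2$, then $J^{2n-2}\ne0$.
\end{prop}

\begin{proof}
We first check that
\begin{equation}\label{square}
a\in J^2+V^4.
\end{equation}
By its definition, $\pi_w$ takes the same value on $h_{n-1}h_1$, $h_1h_{n-1}$
and $h_{n-1}\hb_1$, namely the number of letters of degree $1$ in $w$. So
$f=h_{n-1}u$ and $g=h_{n-1}h_1+h_1h_{n-1}$ lie in $J$. If $n=2$, that number is
$0$ or $2$, so $h_1h_1\in J$ too. Now
$\Delta_{n-1,1}f=h_{n-1}\otimes u+h_{n-2}u\otimes h_1$, and Lemma \ref{split}
gives
\[
f*(h_1h_1)=a\quad(n=2),\qquad
f*g=a+h_{n-2}uh_1+h_1h_{n-2}u\quad(n\ge3).
\]
The last two words have weight $4$, which proves \eqref{square}.

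We now show by induction that $\ad^{n-1}h_1\in J^{2n-2}+Ku^n$. This suffices,
because $\ad^{n-1}h_1\notin Ku^n$. The assertion is trivial in degree $1$, with
$J^0=A_1$. In degree $n\ge2$, the surjective morphism $\partial$ maps $J$ onto
$\Rad A_{n-1}$. So the induction hypothesis provides $F\in J^{2n-4}$ with
$\partial F\in\ad^{n-2}h_1+Ku^{n-1}$. Since $\ad u^{n-1}=0$, formulas \eqref{ad}
and \eqref{square} give
\[
\ad^{n-1}h_1=F*a\in J^{2n-4}*(J^2+V^4)\subset J^{2n-2}+V^{2n}=J^{2n-2}+Ku^n.
\qedhere
\]
\end{proof}

\section{Projective modules and the Cartan matrix}

\begin{quotation}
\noindent{\bf Hypothesis.} {\it In this section $n\ge1$ and $p\nmid|W_n|$. In
other words, $p=0$ or $p>\max(2,n)$.}
\end{quotation}

\subsection{Unitriangularity}
By Corollary \ref{simple}, we may define the \emph{level} of a simple module
$D_w$ to be $\ell(w)$. The next theorem shows that the Cartan matrix is
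unitriangular when the simple modules are ordered by level, which is (c).

\begin{theo}
Let $P$ be the projective cover of a simple module $D$. Every composition factor
of $\Rad P$ has greater level than $D$.
\end{theo}

\begin{proof}
Realize $P$ as a left ideal of $A_n$, and let $i$ be maximal with
$P\subset V^i$. Then $P/(P\cap V^{i+1})$ is non-zero and embeds in the
semisimple module $V^i/V^{i+1}$. As $D$ is the only non-zero semisimple quotient
of $P$, the level of $D$ is $i$ and $\Rad P=P\cap V^{i+1}$. All the composition
factors of $V^{i+1}$ have level greater than $i$.
\end{proof}

\subsection{From $A_n$ to $A_{n+1}$}
We regard $A_n$-modules as $A_{n+1}$-modules through $\partial$. Since
$\partial$ is surjective, this changes neither submodules nor homomorphisms. The
element $u^n$ is the sum of all the elements of $W_n$, so $e=u^n/|W_n|$ is a
central idempotent and $A_n=B\times Ke$, where $B=A_n*(h_n-e)$.

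\begin{lem}\label{proj}
The $A_{n+1}$-module $B$ is projective. If $p\ne n+1$, so is $A_n$.
\end{lem}

\begin{proof}
By \eqref{res}, the map $A_n\to A_{n+1}$, $G\mapsto Gu$, is $A_{n+1}$-linear.
Let $T:A_n\to A_n$ be its composite with $\partial$. For $0\le m\le n$ and
$G\in A_{n-m}$, we have
\[
T(Gu^m)=\partial(Gu^{m+1})=2(m+1)\,Gu^m+(\partial G)\,u^{m+1}.
\]
So $T$ preserves the chain
$A_n\supset A_{n-1}u\supset\dots\supset Ku^n\supset0$, and acts on the
successive quotients by the scalars $2,4,\dots,2(n+1)$. If $p\ne n+1$, then $T$
is bijective, and $A_n$ is isomorphic to a direct summand of $A_{n+1}$. In all
cases $T$ is bijective on $A_n/Ku^n$. Being $A_n$-linear, it preserves $B$ and
is bijective there. So $B$ is isomorphic to a direct summand of $A_{n+1}$.
\end{proof}

\begin{theo}
The Cartan matrix of $A_n$ is a principal submatrix of that of $A_{n+1}$.
\end{theo}

\begin{proof}
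If $p\ne n+1$, Lemma \ref{proj} shows that the projective cover of a simple
$A_n$-module is also its projective cover over $A_{n+1}$. It has the same
composition factors over both algebras, and the result follows.

Let $p=n+1$, so that $n\ge2$. The same argument applies to the simple
$B$-modules, and the Cartan matrix of $A_n$ is the direct sum of that of $B$ and
the matrix $(1)$. It is therefore enough to find a simple projective
$A_{n+1}$-module which does not come from $A_n$: its row and column supply the
missing summand $(1)$.

Write $y=y_1^-$, let $s\in W_2$ be the transposition $(2,1)$, and put
\[
z=\tfrac12(h_2+\hb_2)-\tfrac14(h_1h_1+\hb_1\hb_1)=\tfrac14(h_2+\hb_2)*(h_2-s).
\]
The elements $h_2$ and $\hb_2$ fix $z$. The other four basis elements $b_C$ of
$A_2$ have the form $(h_2+s)*t$, where $t$ is a sign change. They annihilate
$z$, because $t*(h_2+\hb_2)$ commutes with $s$. Hence $A_2*z=Kz$. Also
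$A_1*y=Ky$. By Lemma \ref{split}, the element
\[
v=z\,y^{n-1}\in A_{n+1}
\]
spans a left ideal. It is the word $w=y_2^+y^{n-1}$ plus longer words, so
$Kv\simeq D_w$, and Lemma \ref{count} gives $v*v=\pi_w(v)\,v=(n-1)!\,v$. Thus
$v/(n-1)!$ is an idempotent and $Kv$ is a simple projective module. Finally
$\partial z=\partial y=0$, so $\partial v=0$. Hence $v$ annihilates every module
coming from $A_n$, whereas it does not annihilate $Kv$.
\end{proof}

This proves (d) and completes the proof of the Theorem.

\end{document}
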